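# The number of facets of empirical quantile/depth contours

Claude

*Autonomous unpublished manuscript*

**Abstract.** The empirical halfspace depth regions of an $m$-variate sample, which are also its directional quantile regions, are polytopes. We determine their number of facets. At any fixed depth, for a regular density and in every dimension, that number is asymptotic to a constant times $n^{(m-1)/3}$. The population contour may have corners, and the result extends to local constant multiple-output regression contours. For the $k$th contour of a uniform sample from a smooth convex body, with $1\ll k\ll n$, the expected number of facets is asymptotic to a universal multiple of the affine surface area times $(n/k)^{(m-1)/(m+1)}k^{(m-1)/3}$, the body having unit volume. This extends the Rényi–Sulanke asymptotics from the convex hull to the inner contours. Locally, the facet normals converge to the vertices of the convex minorant of a Brownian field with parabolic drift, which we show to be locally finite in every dimension. The Bahadur remainder of the contour is asymptotically one-sided and of exact order $n^{-2/3}$.

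## 1. Introduction

### 1.1. Quantile/depth contours: From hyperplanes to facets

Hallin, Paindaveine and Šiman [8] (hereafter HPŠ) identified the halfspace depth regions of an $m$-variate sample with intersections of directional quantile halfspaces. Hallin, Lu, Paindaveine and Šiman [7] carried that construction over to nonparametric multiple-output regression. In both papers, the object delivered to the user is a polytope, while the limit theory concerns one quantile hyperplane at a time.

These two objects are far apart. At a fixed depth there are typically of the order of $n^{m-1}$ quantile hyperplanes, and parametric programming [19] visits all of them. Most are redundant. The others carry the facets. Their number is the size of the output of any exact algorithm, and their spacing is the resolution at which the contour describes the distribution. For the outermost contour, the convex hull, counting facets is a classical problem of stochastic geometry. For the inner contours, as far as we know, even the order of magnitude has not been determined.

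We obtain exact asymptotics. The exponent is easily guessed. Rotating a tangent hyperplane through an angle $\theta$ costs $\theta^2$ in curvature and gains $(\theta/n)^{1/2}$ in sampling noise. The two balance at $\theta=n^{-1/3}$, which suggests $n^{(m-1)/3}$ facets.

A scaling limit, however, gives no upper bound on a number of facets. Each window of angular size $n^{-1/3}$ contains about $n^{2(m-1)/3}$ quantile hyperplanes, any of which could carry a facet too small to survive in the limit. For $m\ge3$, it is not even clear that the limit has finitely many facets per window. Our main step is to show that facet normals rarely come close to each other, at any scale down to that of single observations.

### 1.2. Motivating examples

Write $F_n$ for the number of facets of the empirical region of depth $\tau$. The constants $c_j$ below are defined in Section 3, and $c_1\approx2.108$.

For a sample from any nondegenerate Gaussian distribution and $0<\tau<1/2$,
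$$F_n\sim c_{m-1}\,|\mathcal S^{m-1}|\,\Big(\sqrt{\pi/32}\;z^2\phi(z)\,n\Big)^{(m-1)/3},\tag{1.1}$$
where $\phi$ is the standard normal density and $z$ its upper $\tau$-quantile. For $m=2$ and $\tau=0.2$, this is about $5.25\,n^{1/3}$. The simulated examples of [7] have Gaussian conditional distributions. With a compactly supported kernel, (1.1) applies to their local constant contours, $n$ being replaced by the effective sample size.

For a uniform sample from a planar convex body $K$ with $C^1$ boundary,
$$F_n\sim c_1\,\Omega(D)\,(n/|K|)^{1/3},\tag{1.2}$$
where $\Omega(D)$ is the affine perimeter of the population depth region $D$, that is, of the floating body. For smooth $K$, the formula of Rényi and Sulanke [22] for the convex hull has the same form, with $K$ in place of $D$ and $(2/3)^{1/3}\Gamma(5/3)\approx0.789$ in place of $c_1$.

### 1.3. Relation to the depth and random polytope literature

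#### 1.3.1. Depth contours

First-order asymptotics for empirical depth and its regions are given by Nolan [17], Massé [14] and Brunel [3]. They involve the rate $n^{-1/2}$ and do not detect the polyhedral structure. Cube-root behavior in the sense of Kim and Pollard [10] was found for minimizing directions by Nolan [18]. The description of depth regions by projection quantiles that we use is that of Kong and Mizera [12]; see [16] for the link with floating bodies. Liu, Mosler and Mozharovskyi [13] study numerically the numbers of candidate hyperplanes and of facets. In the worst case, a region in $\mathbb R^3$ has quadratic complexity [1].

#### 1.3.2. Random polytopes and convex minorants

The convex hull of a uniform sample from a smooth body has of the order of $n^{(m-1)/(m+1)}$ facets [21, 22]. Bárány and Steiger [2] studied expected numbers of $k$-sets, which correspond to all candidate hyperplanes. Groeneboom [5, 6] counted the vertices of the concave majorant of one-parameter Brownian motion with parabolic drift. He used a Markov structure that has no counterpart for several parameters. Our $n^{-2/3}$ remainder is a relative of the Kiefer–Wolfowitz theorem [9].

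Two ingredients of our proof have antecedents. Deforming a random configuration at bounded likelihood cost is familiar from Mermin–Wagner arguments [23] and from lower bounds on fluctuations [4]. Bounding a persistence probability through the location of an extremum goes back at least to Molchan [15].

### 1.4. Outline of the paper

Section 2 defines the population and empirical contours, and Section 3 the limiting vertex process. Section 4 states the assumptions and the results. Section 5 concludes. Proofs are collected in the Appendix.

## 2. Population and empirical quantile/depth contours

Let $(W_i,Y_i)$, $i=1,\dots,n$, be independent observations with covariate $W_i\in\mathbb R^p$, response $Y_i\in\mathbb R^m$, $m\ge2$, and conditional density $f(y|w)$. We condition on the covariates throughout. In the *location case*, $f(y|w)$ does not depend on $w$.

Fix $w_0$ and $\tau\in(0,1/2)$, and let $P$ and $f$ be the conditional distribution and density at $w_0$. Put
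$$q(u):=\max\{a:P(u'y\ge a)\ge\tau\},\qquad D:=\{x:u'x\le q(u)\text{ for all }u\ne0\}.$$
Then $D$ is the set of points with halfspace depth at least $\tau$. We write $h_D$ for its support function.

Given weights $\omega_i\ge0$ that sum to one and depend only on the covariates, let
$$P_n:=\sum_i\omega_i\delta_{Y_i},\qquad \bar P_n:=\mathrm E\,P_n,\qquad N:=\Big(\sum_i\omega_i^2\Big)^{-1},\qquad\delta:=N^{-1/3}.$$
Replacing $P$ by $P_n$ yields $\hat q$ and $\hat D$, and replacing it by $\bar P_n$ yields $\bar q_n$. With equal weights, $N=n$ and $\hat D$ is the Tukey region. With kernel weights, $\hat D$ is the local constant region of [7], up to the convention used when some weights sum exactly to $\tau$. Let $F_n$ be the number of facets of $\hat D$, with $F_n:=0$ if its interior is empty.

We have $\hat q(u)=\max_I\min_{i\in I}u'Y_i$, where $I$ ranges over the index sets of weight at least $\tau$. Hence $\hat q$ is continuous and piecewise linear, and $\hat D$ is a polytope. Two elementary facts will be used repeatedly.

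**(F1)** *If $x$ is in the relative interior of a facet with outer unit normal $u$, then $u$ is the only unit vector with $u'x=\hat q(u)$.* Indeed, some unit vector gives equality because $x$ is a boundary point, and any such vector is an outer normal at $x$.

**(F2)** *If $u$ is an isolated zero, on the sphere, of a locally nonnegative function $\hat q(\cdot)-x'(\cdot)$, then the hyperplane $\{u'y=\hat q(u)\}$ contains $m$ observations.* Otherwise, $\hat q$ would be linear near $u$ along a direction that is not parallel to $u$ and is orthogonal to all differences of observations in that hyperplane.

In particular, $F_n$ is almost surely at most twice the number of $m$-subsets of observations with positive weight.

## 3. The limiting vertex process

Under the assumptions of Section 4, $q$ is twice continuously differentiable. Call a direction *active* if it belongs to
$$\mathcal A:=\{u\in\mathcal S^{m-1}:h_D(u)=q(u)\}.$$
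When $D$ has corners, some directions may be inactive. For $u\in\mathcal A$, the only point of $D$ with $u'x=q(u)$ is $x(u):=\nabla q(u)$, and the restriction $H(u)$ of $\nabla^2q(u)$ to $u^\perp$ is positive semidefinite. Call $u\in\mathcal A$ *regular* if $H(u)$ is positive definite and $u$ is the only active normal at $x(u)$.

For $u\in\mathcal A$ and $v\in u^\perp$, define
$$s(u):=\int_{u^\perp}f(x(u)+\eta)\,d\eta,\qquad \gamma_u(v):=s(u)^{-2}\int_{u^\perp}|v'\eta|\,f(x(u)+\eta)\,d\eta .$$
Let $\mathbb B_u$ be the continuous centered Gaussian field on $u^\perp$ with $\mathbb B_u(0)=0$ and $\operatorname{Var}(\mathbb B_u(v)-\mathbb B_u(\tilde v))=\gamma_u(v-\tilde v)$. Put
$$Z_u(v):=\tfrac12v'H(u)v+\mathbb B_u(v).$$

When $H(u)$ is positive definite, let $\breve Z_u$ be the greatest convex minorant of $Z_u$, and let
$$\mathcal C(Z_u):=\{v: v\text{ minimizes }Z_u(\cdot)-\xi'(\cdot)\text{ for some }\xi\}$$
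be the contact set. Translating the argument changes $Z_u$, in distribution, only by an affine function. Hence $\mathcal C(Z_u)$ is stationary. Let $\lambda(u)$ be its expected number of points per unit volume, and put $\lambda(u):=0$ when $H(u)$ is singular.

Let $c_j$ be the same intensity for $|v|^2+\mathbb B(v)$, where $\mathbb B$ is Lévy's Brownian motion on $\mathbb R^j$. By scaling,
$$\lambda(u)=c_{m-1}\Big(\frac{\kappa^2}{4\sigma^2}\Big)^{(m-1)/3}\quad\text{if }H(u)=\kappa I\text{ and }\gamma_u(v)=\sigma^2|v|.\tag{3.1}$$
Groeneboom [6] computed $c_1\approx2.108$. The finiteness of $c_j$ for $j\ge2$ is part of our results.

## 4. Asymptotics

**Assumption (A1).** As $n\to\infty$, $N\to\infty$ and $\max\{|W_i-w_0|:\omega_i>0\}\to0$. For some constant $C$, we have $\max_i\omega_i\le C/N$, and at most $CN$ weights are positive.

**Assumption (A2).** The region $D$ has nonempty interior. Moreover, for $w$ in a neighborhood of $w_0$:

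(i) $f(y|w)\le Ce^{-|y|/C}$.

(ii) The function $(u,a)\mapsto\int_{u'y>a}f(y|w)\,dy$ is twice differentiable near $\{(u,q(u)):u\in\mathcal S^{m-1}\}$. It and these derivatives are continuous in $(u,a,w)$, and its derivative in $a$ is negative.

(iii) On a neighborhood of $\partial D$, $f(\cdot|w)$ is Lipschitz and bounded away from zero, uniformly in $w$.

(iv) For each $u$, $f(y|w)$ is jointly continuous at $(y,w_0)$ for almost every $y$ in the hyperplane $\{u'y=q(u)\}$.

Assumption (A1) covers the location case (take $W_i=w_0$) and nearest-neighbor weights. It also covers a bounded, compactly supported kernel $\mathsf K$ with bandwidth $h_n\to0$ and $nh_n^p\to\infty$, when the covariate density $f^W$ is continuous and positive at $w_0$. Then $N\sim nh_n^pf^W(w_0)/\int\mathsf K^2$. In that case (A1) holds almost surely along subsequences, so the limits below also hold unconditionally, in probability or in distribution. No undersmoothing is needed.

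Assumption (A2) holds for every $\tau$ below the maximal depth if $f(y|w)$ is positive and both $f$ and $\nabla_yf$ are continuous in $(y,w)$ and $O(e^{-c|y|})$. It also holds, in the location case, for the uniform distribution on a convex body with $C^1$ boundary. Neither symmetry nor smoothness of $\partial D$ is required.

**Theorem 4.1 (Number of facets).** *Let (A1) and (A2) hold. Then*
$$N^{-(m-1)/3}F_n\longrightarrow\int_{\mathcal A}\lambda(u)\,du\quad\text{in }L^1,$$
*and the limit is finite and strictly positive.*

**Theorem 4.2 (Local structure and Bahadur representation).** *Let (A1) and (A2) hold, and let $u$ be regular.*

*(i) The set $\mathcal C(Z_u)$ is almost surely locally finite, with $0<\lambda(u)<\infty$. The point process*
$$\{v\in u^\perp: u+\delta v\text{ is an outer normal of a facet of }\hat D\}$$
*converges to it in distribution.*

*(ii) Let $s_n(u)$ be the density of $u'y$ under $\bar P_n$ at $\bar q_n(u)$. Then*
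$$h_{\hat D}(u)=\bar q_n(u)+\frac{(P_n-\bar P_n)\big(u'y>\bar q_n(u)\big)}{s_n(u)}+R_n,\qquad N^{2/3}R_n\xrightarrow{\ \mathcal L\ }\breve Z_u(0),$$
*and $\breve Z_u(0)<0$ almost surely.*

The next result lets the depth tend to zero. For a convex body $K$ with $C^2$ boundary and positive Gauss curvature, let $\Sigma_u$ be the matrix of radii of curvature at the boundary point with normal $u$. The affine surface area is
$$\Omega(K):=\int_{\mathcal S^{m-1}}(\det\Sigma_u)^{m/(m+1)}du.$$
Write $\kappa_j$ for the volume of the unit ball of $\mathbb R^j$.

**Theorem 4.3 (Inner contours of a convex body).** *Let $Y_1,\dots,Y_n$ be uniform on such a body $K$, with equal weights. Let $\tau=k/n$, where $k\to\infty$ and $k/n\to0$. Then*
$$\mathrm E F_n\sim A_m\,\Omega(K)\Big(\frac{n}{k|K|}\Big)^{\frac{m-1}{m+1}}k^{\frac{m-1}3},$$
*where*
$$A_m:=c_{m-1}\Big(\frac{m\,\kappa_{m-1}^2\,a_m^{m-2}}{8\,\kappa_{m-2}}\Big)^{\frac{m-1}3},\qquad a_m:=\Big(\frac{m+1}{\kappa_{m-1}}\Big)^{\frac1{m+1}}.$$

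**Remark 4.1.** For $m=2$, $A_2=c_1$ and $k$ cancels. All planar contours with $1\ll k\ll n$ thus have asymptotically the same expected number of edges, about $2.67$ times that of the convex hull. For $m\ge3$, the count increases with $k$.

**Remark 4.2.** The number of facets is affine invariant. For the standard Gaussian distribution, every direction is regular, $H(u)=zI$, and $\gamma_u(v)=\sqrt{2/\pi}\,|v|/\phi(z)$. So (3.1) gives (1.1).

For the uniform distribution on a planar body, $x(u)$ is the midpoint of its chord, whence $4\gamma_u(v)=|K|\,|v|$. The curvature function of $D$ equals $H$ almost everywhere on $\mathcal A$ (see the proof of Theorem 4.1). It vanishes almost everywhere off $\mathcal A$, since inactive directions are normals at corners. Hence $\int_{\mathcal A}H^{2/3}=\Omega(D)$, which gives (1.2).

**Remark 4.3.** The Bahadur remainder of a single quantile is of order $N^{-3/4}$ [11]. Intersecting the quantile halfspaces creates a larger remainder, and it points inward.

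## 5. Conclusion

Empirical quantile/depth contours have a universal geometry at angular scale $N^{-1/3}$, which determines both their size as polytopes and their second-order error. In the cases where there are of the order of $n^{m-1}$ quantile hyperplanes, only a fraction of order $n^{-2(m-1)/3}$ of them matter.

Several questions remain. For $m\le3$, Euler's relation gives the same order for faces of all dimensions, but for $m\ge4$ we count only facets. We have no closed form for $c_j$ when $j\ge2$. Our results do not cover the deepest contour or the local bilinear contours of [7].

## Appendix: Proofs of asymptotic results

We first work near a single direction, in a framework that serves all three theorems. Write $y=(\eta,T)\in\mathbb R^{m-1}\times\mathbb R$ and $e_m=(0,1)$. Let $B_R$ be the closed ball of radius $R$ about the origin of $\mathbb R^{m-1}$.

For each $n$, we are given independent points $Y_i=(\eta_i,T_i)$ with densities $f_i$, positive weights $\omega_i$ summing to one, and a level $\tau_n$. Define $P_n$, $\bar P=\bar P_n$, $\hat D$, $N\to\infty$ and $\delta$ as in Section 2, and put $\Lambda:=\log^2N$. Let $\hat q(\theta)$ and $\bar q(\theta)$ be the upper $\tau_n$-quantiles of $T+\theta'\eta$ under $P_n$ and $\bar P$. In the following conditions, $C_0$ and $\rho\in(0,1]$ do not depend on $n$.

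**(L1)** There are at most $C_0N$ points, $\omega_i\le C_0/N$, and $f_i(y)\le C_0e^{-|y|/C_0}$. On $\{|\eta|\le\rho,|T|\le\rho\}$, each $f_i$ is at least $1/C_0$ and is $C_0$-Lipschitz.

**(L2)** The function $\Psi(\theta,a):=\bar P(T+\theta'\eta>a)$ is $C^2$ on $\{|\theta|,|a|\le\rho\}$, with derivatives bounded by $C_0$. Moreover, $\Psi(0,0)=\tau_n$ and $\nabla_\theta\Psi(0,0)=0$.

These two conditions imply that $\partial_a\Psi\le-c$ near the origin. Hence, on some fixed ball $B_{\rho_0}$, the function $\bar q$ is $C^2$ with bounded Hessian, $\bar q(0)=0$ and $\nabla\bar q(0)=0$. Put $s_n:=-\partial_a\Psi(0,0)$.

**(L3)** There are a positive semidefinite matrix $H$ and a function $f_0$ with the following properties. First, $\nabla^2\bar q(\theta_n)\to H$ whenever $\theta_n\to0$. Second, for almost every $\eta$, $\max_i|f_i(y_n)-f_0(\eta)|\to0$ whenever $y_n\to(\eta,0)$.

**(L4)** The matrix $H$ is positive definite, and for every $\epsilon>0$,
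$$\liminf_n\Big[\inf\{\bar P(u'y\ge0):|u|=1,\ |u-e_m|\ge\epsilon\}-\tau_n\Big]>0.$$

Under (L3), define $s$, $\mathbb B$, $Z$ and $\lambda$ from $H$ and $f_0$ as in Section 3. The rescaled quantities are
$$g(v):=\delta^{-2}\hat q(\delta v),\qquad G:=g-g(0),\qquad \ell_i(v):=T_i/\delta+v'\eta_i,$$
$$b(v):=\delta g(v),\qquad z(v):=(v,b(v)).$$
Thus $b(v)$ is the weighted upper $\tau_n$-quantile of the numbers $\ell_i(v)$.

Constants $c,C$ depend only on $m$, $C_0$, $\rho$ and any fixed parameters in the statement at hand. All claims are for $N$ large.

**Lemma A.1.** *Let (L1) and (L2) hold. There is an event $\mathcal G$, with $\mathrm P(\mathcal G^c)\le C_MN^{-M}$ for every $M$, on which the points are in general position, $\max_i|Y_i|\le\Lambda$, and*
$$|P_n(S)-\bar P(S)|\le C\sqrt{\bar P(S)\Lambda/N}+C\Lambda/N\tag{A.1}$$
*for every intersection $S$ of at most three halfspaces, with or without the cylinder $\{|\eta|\le\rho/2\}$. For $M\ge1$ and $1\le R\le\rho_0/\delta$,*
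$$\mathrm E\Big[1_{\mathcal G}\sup_{B_R}\big|G(v)-\delta^{-2}\bar q(\delta v)\big|^M\Big]\le C_MR^M.\tag{A.2}$$
*If (L3) also holds, then $G$ converges in distribution to $Z$, locally uniformly, and*
$$\hat q(0)=(P_n-\bar P)(T>0)/s_n+o_{\mathrm P}(\delta^2).$$

**Proof.** By the bound on $f_i$, the sets $S$ are covered by $N^{O(1)}$ brackets of $\bar P$-measure $N^{-2}$. Bernstein's inequality and a union bound then give (A.1).

On $\mathcal G$, we have $|\hat q-\bar q|\le C(\Lambda/N)^{1/2}$ on $B_{\rho_0}$, and every hyperplane has weight $O(1/N)$. Put $\alpha(\theta,a):=(P_n-\bar P)(T+\theta'\eta>a)$. Expanding $\Psi$ in the identity $P_n(T+\theta'\eta>\hat q(\theta))=\tau_n+O(1/N)$ gives
$$\hat q(\theta)-\bar q(\theta)=\alpha(\theta,\hat q(\theta))/s_n+O\big(|\theta|(\Lambda/N)^{1/2}+\Lambda/N\big).\tag{A.3}$$

Halfspaces with $|\theta|\le\delta R$ and $|a|\le C\delta R$ differ from $\{T>0\}$ only within the wedge $\{|T|\le C\delta R(1+|\eta|)\}$. That wedge has probability at most $C\delta R$ under each $f_i$. The maximal inequality for Vapnik–Chervonenkis classes [20, Section 7] bounds the $L^M$ norm of $\sup|\alpha(\theta,a)-\alpha(0,0)|$ by a multiple of the $L^M$ norm of $(\sum_i\omega_i^21\{Y_i\in\text{wedge}\})^{1/2}$. This is at most $C_M(\delta R/N)^{1/2}=C_M\delta^2R^{1/2}$. With (A.3), we obtain (A.2).

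Under (L3), consider the field $\delta^{-2}[\alpha(\delta v,\delta b)-\alpha(0,0)]$. Its summands are $O(\delta)$. By dominated convergence, the variances of its increments converge to
$$\int|(v-\tilde v)'\eta-(b-\tilde b)|\,f_0(\eta)\,d\eta.$$
By the functional central limit theorem for triangular arrays [20, Theorem 10.6], it converges locally uniformly to a continuous Gaussian field. Since $b(v)\to0$ locally uniformly in probability and $s_n\to s$, the last two claims follow from (A.3). $\square$

The next lemma is the key estimate. Fix
$$\beta:=\frac1{32m^2},\qquad\varepsilon:=\frac{\beta}{24m},\qquad r_*:=\delta^{2-2\beta},\qquad e:=\frac{\rho}{100}.$$
For $r\in[r_*,1]$, put $L:=mr^{-\varepsilon}$. Let $z_0=(v_0,b_0)$ range over the points of the grid $\frac{er}{2m}\mathbb Z^m$ with $|v_0|\le2$ and $|b_0|\le1$. Let $\xi$ range over the points of $\mathbb Z^{m-1}$ with $|\xi|\le2L$, and write $\tilde g(v):=g(v)-\xi'v$.

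Let $E_1(z_0,\xi)$ be the event that $\mathcal G$ holds and some $v_1\in B_1$ satisfies
$$|z(v_1)-z_0|\le er/2,\qquad \tilde g(v)\ge\tilde g(v_1)-m|v-v_1|-\sqrt r\quad\text{for all }v\in B_3.\tag{A.4}$$

Let $E_2(z_0,\xi)$ be the event that $\mathcal G$ holds, some $v_1\in B_1$ satisfies (A.4) without the term $\sqrt r$, and some $v_2$ satisfies
$$r/2\le|v_2-v_1|\le r,\qquad\tilde g(v_2)\le\tilde g(v_1)+3Lr.\tag{A.5}$$

**Lemma A.2.** *Under (L1) and (L2),*
$$\sum_{z_0,\xi}\mathrm P(E_1(z_0,\xi))\le Cr^{-2m\varepsilon},\qquad\sum_{z_0,\xi}\mathrm P(E_2(z_0,\xi))\le Cr^{\beta/12}.$$

**Proof.** Fix $z_0$ and $\xi$. We deform the sample so that $v_1$ becomes an approximate location of the minimum of $\tilde g$. Since that minimum can be in only one place, the events cannot all be likely.

*Step 1: a flow.* Give a point the coordinates $\eta$ and $\sigma:=T/\delta+v_0'\eta-b_0$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $B_{\rho/2}$ and $\chi=0$ outside $B_\rho$. Let $\Theta$ be smooth and even, with $0\le\Theta(\sigma)\le|\sigma|+\sqrt r$ and
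$$\Theta(\sigma)=|\sigma|+\sqrt r\ \text{ for }2er\le|\sigma|\le8,\qquad\Theta(\sigma)=0\ \text{ for }|\sigma|\le er\text{ or }|\sigma|\ge9,$$
$$|\Theta'(\sigma)|\le C\big(1+r^{-1/2}1\{|\sigma|\le2er\}\big).$$
Let $\Phi_t$ be the flow of $\dot\eta=0$, $\dot\sigma=\delta\chi(\eta)\Theta(\sigma)$, applied to all points at once. We take $0\le t\le C_1+1$, with $C_1$ chosen in Step 4. A superscript $t$ refers to the deformed sample.

Since $\delta/\sqrt r\le\delta^\beta\to0$, the flow multiplies each $\sigma$ by $1+o(1)$. All points move upward, so $g^t\ge g$.

A point that moves has $|\eta_i|\le1$, and its $\sigma_i$ keeps its sign and stays larger than $er$ in absolute value. If $|z(v_1)-z_0|\le er/2$, then $|\ell_i(v_1)-b(v_1)-\sigma_i|<er$. Hence no moving point changes sides at $z(v_1)$, and
$$g^t(v_1)=g(v_1).\tag{A.6}$$

*Step 2: the cost.* Let $\pi_i(y):=f_i(\Phi_ty)\det\nabla\Phi_t(y)/f_i(y)$ where points move, and $\pi_i:=1$ elsewhere. Then $\mathrm E\pi_i(Y_i)=1$. By (L1),
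$$|\pi_i-1|\le C\delta\big(1+r^{-1/2}1\{|\sigma|\le r\}\big)1\{|\sigma|\le9,\ |\eta|\le\rho\}.$$
The pair $(\eta_i,\sigma_i)$ has density at most $C\delta$. So $\mathrm E(\pi_i-1)^2\le C\delta^3=C/N$, and therefore $\mathrm E\prod_i\pi_i^{-1/\varepsilon}\le C$.

For any event $E$, we have $\mathrm P(\Phi_tE)=\mathrm E[1_E\prod_i\pi_i]$. Hölder's inequality gives
$$\mathrm P(E)^{1+\varepsilon}\le C\,\mathrm P(\Phi_tE).\tag{A.7}$$

*Step 3: the gain.* We claim that there are $c_2,C_2>0$, not depending on $C_1$, such that on $\mathcal G$, if $t\sqrt r\ge C_2\delta\Lambda$, then
$$g^t(v)\ge g(v)+c_2t\big(|v-v_0|+\sqrt r\big)\qquad\text{for }v\in B_3,\ |v-v_0|\ge r/4.\tag{A.8}$$

Put $d_0:=|v-v_0|$ and $\Delta:=t(d_0+\sqrt r)$, and note that $\delta\Delta=o(d_0)$. On $\mathcal G$, we have $|b(v)|\le1/2$. Let $S$ be the set of points with
$$|\eta|\le\rho/2,\qquad \pm(v_0-v)'\eta\ge\rho d_0/4,\qquad 0<b(v)-\ell(v)\le\rho\delta\Delta/16,$$
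where the sign is that of $b(v)-b_0$.

For such a point, $\sigma=b(v)-b_0+(v_0-v)'\eta+o(d_0)$. Hence $|\sigma|$ stays in $[\rho d_0/8,\,8]$ along the flow, and $\rho d_0/8\ge2er$. The point is therefore lifted by at least $\rho\delta\Delta/8$, and it ends with $\ell(v)\ge b(v)+\rho\delta\Delta/16$.

By (L1) and (A.1), $P_n(S)\ge c\delta^2\Delta-C\Lambda/N$. On the other hand, the points with $b(v)\le\ell_i(v)<b(v)+c_2\delta\Delta$ have weight at most $Cc_2\delta^2\Delta+C\Lambda/N$. For $c_2$ small and $C_2$ large, the first weight exceeds the second. After the flow, the weight at or above $b(v)+c_2\delta\Delta$ is thus at least $\tau_n$. This proves (A.8).

*Step 4: localization.* Choose $C_1:=(2m+2)/c_2$, and let $t\in[C_1,C_1+1]$. On $E_1(z_0,\xi)$, relations (A.4), (A.6) and (A.8) give
$$\tilde g^t(v)>\tilde g(v_1)=\tilde g^t(v_1)\qquad\text{for }v\in B_3,\ |v-v_0|\ge r/4.$$
So every minimizer $v^\circ$ of $\tilde g^t$ on $B_3$ is within $r/4$ of $v_0$. The minimum lies in $[\tilde g(v_1)-mr-\sqrt r,\ \tilde g(v_1)]$, whence
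$$|b^t(v^\circ)-b(v_1)|\le\delta(mr+\sqrt r+2Lr)=o(r).$$

Let $E_0(z_0,\xi)$ be the event that every minimizer $v$ of $\tilde g$ on $B_3$ has $|z(v)-z_0|\le r$. We have shown that
$$\Phi_tE_2(z_0,\xi)\subset\Phi_tE_1(z_0,\xi)\subset E_0(z_0,\xi).$$
For fixed $\xi$, only a bounded number of the events $E_0(z_0,\xi)$ can occur together. Hence
$$\sum_{z_0}\mathrm P(E_0(z_0,\xi))\le C.\tag{A.9}$$

*Step 5: disjointness.* Suppose that a sample and its image under $\Phi_t$ both lie in $E_2(z_0,\xi)$, with witnesses $(v_1,v_2)$ and $(v_1^*,v_2^*)$. Suppose also that $t\le1$ and $t\sqrt r\ge C_3(Lr+\delta\Lambda)$.

Then $r/4\le|v_2^*-v_0|\le2r$. Using (A.8), the condition at $v_1$, (A.6) and the condition at $v_1^*$, in that order,
$$\tilde g^t(v_2^*)\ge\tilde g(v_1)-3mr+c_2t\sqrt r\ge\tilde g^t(v_1^*)-4mr+c_2t\sqrt r.$$
For $C_3$ large, this contradicts (A.5) for the deformed sample.

Put $J:=\max\{1,\lfloor\sqrt r/(C_3(Lr+\delta\Lambda))\rfloor\}$. By the group property of the flow, the sets $\Phi_{C_1+j/J}E_2(z_0,\xi)$, $0\le j<J$, are disjoint. Since $r\ge r_*\ge\delta^2$,
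$$J^{-1}\le C(r^{1/2-\varepsilon}+\delta^\beta\Lambda)\le Cr^{\beta/3}.$$

*Step 6: summation.* By (A.7) and Steps 4 and 5,
$$\mathrm P(E_1)^{1+\varepsilon}\le C\,\mathrm P(E_0),\qquad \mathrm P(E_2)^{1+\varepsilon}\le CJ^{-1}\mathrm P(E_0).$$
There are $O(r^{-m})$ grid points. So (A.9) and Hölder's inequality give
$$\sum_{z_0}\mathrm P(E_1)\le Cr^{-m\varepsilon},\qquad\sum_{z_0}\mathrm P(E_2)\le Cr^{\beta/6-m\varepsilon}.$$
There are $O(r^{-m\varepsilon})$ values of $\xi$, and $2m\varepsilon=\beta/12$. The lemma follows. $\square$

For fixed $R\ge1$, let $\mathcal V_n$ be the set of those $v\in B_{R+1}$ that are the unique minimizer over $B_{R+2}$ of $g(\cdot)-\xi'(\cdot)$, for some $\xi\in\mathbb R^{m-1}$. Any such $\xi$ satisfies $|\xi|\le\operatorname{osc}_{B_{R+2}}g$. By (F2), each $v\in\mathcal V_n$ has $\ell_i(v)=b(v)$ for $m$ indices $i$, so $\#\mathcal V_n\le CN^m$.

Let $\mathcal C_n$ be the set of $v$ such that $(\delta v,1)$ is an outer normal of a facet of $\hat D$. By (F1), $\mathcal C_n\cap B_{R+1}\subset\mathcal V_n$.

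**Lemma A.3.** *Under (L1) and (L2), for $0<r\le1$,*
$$\mathrm E\,\#\{v\in\mathcal V_n\cap B_R:\ 0<|\tilde v-v|\le r\text{ for some }\tilde v\in\mathcal V_n\}\le C(r^c+\delta^c).$$
*Consequently, $\#(\mathcal V_n\cap B_R)$ has bounded mean and is uniformly integrable.*

**Proof.** We take $R=1$. Other values change only the numerical ranges in Lemma A.2. The event $\mathcal G^c$ contributes $O(N^{m-M})$. We sort the points by the distance to their nearest neighbor in $\mathcal V_n$.

*Distances larger than $r_*$.* Consider the points whose nearest neighbor is at a distance in $(r/2,r]$, where $r_*\le r\le1$. They are $r/2$-separated, so there are $O(r^{1-m})$ of them. By (A.2), the event $\mathcal G\cap\{\operatorname{osc}_{B_3}g>L\}$ has probability at most $C_Mr^{\varepsilon M}$. Its contribution is thus $O(r)$.

On the rest of $\mathcal G$, let $v_1$ be such a point and $v_2$ its nearest neighbor. Round $z(v_1)$ to the nearest $z_0$, and round the slope at $v_1$ to the nearest $\xi$. Then $E_2(z_0,\xi)$ occurs; condition (A.5) follows from the supporting inequality at $v_2$. Different points $v_1$ give different $z_0$. By Lemma A.2, the expected number of these points is $O(r^{\beta/12})$. This bound is summable over dyadic values of $r$.

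*Distances at most $r_*$.* Now let $r=r_*$. The event $\{\operatorname{osc}_{B_3}g>L\}$ has probability $O(N^{-M})$ for every $M$, so we may discard it.

Let $v_1\in B_1$ and $v_2$ be distinct points of $\mathcal V_n$ with $|v_1-v_2|\le r$. Let $I_1\ne I_2$ be the sets of $m$ indices that determine them. Put $I:=I_1\cup I_2$ and $k:=\#I\le2m$. Round as above, so that $|z(v_1)-z_0|\le er/4$.

The two supporting inequalities give $|b(v_1)-b(v_2)|\le\delta Lr\le\delta^{1/2}r$. Moreover,
$$b(v_j)=\sum_{i\in I_j}\lambda_{ij}T_i/\delta,$$
where the $\lambda_{ij}$ are the barycentric coordinates of the origin with respect to $(\eta_i)_{i\in I_j}$. Hence the points $(Y_i)_{i\in I}$ satisfy the following event, which depends on these points only:
$$E_3:=\Big\{|\eta_i|\le\Lambda,\ |\sigma_i|\le4r\Lambda\ (i\in I),\quad\Big|\sum_{I_1}\lambda_{i1}T_i/\delta-\sum_{I_2}\lambda_{i2}T_i/\delta\Big|\le\delta^{1/2}r\Big\}.$$

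Pick $i_0\in I_2\setminus I_1$, and let $d_*$ be the determinant of the $m-1$ vectors $\eta_i$, $i\in I_2\setminus\{i_0\}$. By Cramer's rule, $|\lambda_{i_02}|\ge c|d_*|\Lambda^{1-m}$. There are two cases.

- If $|d_*|>\delta^{1/4}$, the last condition in $E_3$ confines $T_{i_0}/\delta$, given all other variables, to an interval of length at most $C\delta^{1/4}r\Lambda^{m-1}$.
- If $|d_*|\le\delta^{1/4}$, one of the $m-1$ vectors is within $\delta^{1/(4m)}$ of the span of the preceding ones.

Each $(\eta_i,T_i/\delta)$ has density at most $C\delta$. Therefore
$$\mathrm P(E_3)\le C(\delta r)^k\,\delta^{1/(4m)}\Lambda^C.\tag{A.10}$$

Now replace $(Y_i)_{i\in I}$ by independent copies. The new sample has the original distribution and is independent of $E_3$. The replacement changes the weight of any halfspace by $O(1/N)$.

By (L1) and (A.1), a slab of thickness $C\Lambda/N$ next to the quantile hyperplane has larger weight than that. So $g$ changes by at most $C\delta\Lambda=o(\sqrt r)$ on $B_3$, and $b$ changes by $o(r)$. The new sample thus lies in $E_1(z_0,\xi)$, unless it lies in $\mathcal G^c$.

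There are $O(N^k)$ pairs $(I_1,I_2)$ with $\#I=k$, and $N\delta r=\delta^{-2\beta}$. By independence, (A.10) and Lemma A.2, the expected number of points $v_1$ is at most
$$C\delta^{-4m\beta}\,\delta^{1/(4m)}\Lambda^C\,r^{-2m\varepsilon}+O(1/N)\le C\delta^{1/(20m)}.$$
This proves the stated inequality.

The points of $\mathcal V_n\cap B_R$ not counted by that inequality number at most $Cr^{1-m}$. This gives the last assertion. $\square$

**Lemma A.4.** *(i) Under (L1)–(L4), $\mathcal C(Z)$ is locally finite and $0<\lambda<\infty$. The pair $(G,\mathcal C_n)$ converges in distribution to $(Z,\mathcal C(Z))$, and $\mathrm E\#(\mathcal C_n\cap B_R)\to\lambda|B_R|$. Moreover, $\delta^{-2}(h_{\hat D}(e_m)-\hat q(0))$ converges in distribution to $\breve Z(0)$, which is almost surely negative.*

*(ii) Under (L1)–(L3) with $H$ singular, $\mathrm E\#(\mathcal C_n\cap B_R)\to0$.*

**Proof.** (i) By Lemma A.1, we may assume that $G\to Z$ locally uniformly, almost surely. Write $\mathcal C:=\mathcal C(Z)$.

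*Step 1: limits of facets.* The slopes at points of $\mathcal C_n\cap B_R$ are bounded by the oscillation of $G$ on $B_{R+1}$. So every limit of such points belongs to $\mathcal C$.

*Step 2: producing facets.* After decreasing $\rho_0$, we have $\bar q(\theta)\ge2c|\theta|^2$ on $B_{\rho_0}$. Applying (A.2) on dyadic shells gives
$$\mathrm P\big(G(v)<c|v|^2\text{ for some }R\le|v|\le\rho_0/\delta\big)\le C/R+o(1).$$
For fixed $\xi$, the minimizers of $g(v)-\xi'v$ over $B_{\rho_0/\delta}$ are therefore bounded in probability. Let $\mu_n(\xi)$ be the minimum. The point $x:=(\delta\xi,\delta^2\mu_n(\xi))$ tends to the origin in probability.

By (L4) and (A.1), there is a fixed neighborhood $U$ of the origin on which all constraints defining $\hat D$ are strict, except possibly those with normal $(\theta,1)$, $|\theta|<\rho_0$. So, with probability tending to one, $x\in\partial\hat D$ and the points just below $x$ are interior. Then $x$ lies on a facet. By (F1), the corresponding point of $\mathcal C_n$ is one of the minimizers.

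*Step 3: contact points are stable.* For a ball $B=v_0+B_r$, put
$$\Gamma(Z):=\sup_\xi\Big[\inf_{|v-v_0|\ge2r}(Z(v)-\xi'v)-\min_{v\in B}(Z(v)-\xi'v)\Big].$$
If $\mathcal C$ meets $B$, then $\Gamma(Z)\ge0$. We show that $\Gamma(Z)\ne0$ almost surely.

The field $s\,\mathbb B(v)$ is the integral of $1\{t+v'\eta>0\}-1\{t>0\}$ against white noise with control measure $f_0(\eta)\,d\eta\,dt$. Let $\Theta_0(t):=\min\{(|t|-\rho r)_+,1\}$, and shift the noise by the square-integrable function $1\{|\eta|\le\rho\}\Theta_0'(-t-v_0'\eta)$. Up to an additive constant, this shifts $\mathbb B$ by
$$\varphi(v):=s^{-1}\int_{B_\rho}\Theta_0((v-v_0)'\eta)\,f_0(\eta)\,d\eta.$$
This function vanishes on $B$ and is bounded away from zero on $\{|v-v_0|\ge2r\}$. So $t\mapsto\Gamma(Z+t\varphi)$ is strictly increasing and has at most one zero. Fubini's theorem and the Cameron–Martin theorem give $\mathrm P(\Gamma(Z)=0)=0$.

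If $\Gamma(Z)>0$, then for some rational $\xi$, all minimizers of $Z(v)-\xi'v$ lie in $\{|v-v_0|<2r\}$. By Step 2, $\mathcal C_n$ then meets that ball with probability tending to one.

*Step 4: counting.* Apply Step 3 to all rational balls and combine it with Step 1. For every $\epsilon>0$, with probability tending to one, each point of $\mathcal C\cap B_R$ is within $\epsilon$ of $\mathcal C_n$, and each point of $\mathcal C_n\cap B_R$ is within $\epsilon$ of $\mathcal C$.

Lemma A.3 and Fatou's lemma show that $\lambda<\infty$. Also $\lambda>0$, because $\mathcal C$ is stationary and nonempty. By Lemma A.3 again, the probability that two points of $\mathcal C_n\cap B_R$ lie within $\epsilon$ of the same point of $\mathcal C$ tends to zero as $n\to\infty$ and then $\epsilon\to0$. Hence the counting measures converge in probability. Uniform integrability gives the convergence of the means.

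*Step 5: the support function.* By Step 2 and the definition of $\hat D$, for fixed $\xi$ and $R$, with probability tending to one,
$$\mu_n(\xi)-g(0)\le\delta^{-2}\big(h_{\hat D}(e_m)-\hat q(0)\big)\le\sup_{\zeta}\min_{v\in B_R}\big(G(v)-\zeta'v\big).$$
Let $n\to\infty$. Then take the supremum over rational $\xi$ on the left, and let $R\to\infty$ on the right. Both sides tend to $\breve Z(0)$. Finally, $0\notin\mathcal C$ almost surely, by stationarity and finite intensity. Hence $\breve Z(0)<Z(0)=0$.

(ii) Let $Ha=0$ with $a\ne0$. Every $v\in\mathcal C_n$ satisfies $G(v+ta)+G(v-ta)\ge2G(v)$ for all $t$. So $\limsup_n\mathrm P(\mathcal C_n\cap B_R\ne\emptyset)$ is at most the probability that some $v\in B_R$ satisfies
$$\mathbb B(v+ta)+\mathbb B(v-ta)\ge2\mathbb B(v)\qquad\text{for all }t.$$
Take $t=4^j$. By stationarity of increments and the Borel–Cantelli lemma, the left side equals $\mathbb B(ta)+\mathbb B(-ta)+o(2^j)$, uniformly in $v\in B_R$.

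The process $t\mapsto\mathbb B(ta)+\mathbb B(-ta)$ is a nondegenerate Brownian motion. Its value at $4^j$, divided by $2^j$, has lower limit $-\infty$. So the probability above is zero, and uniform integrability concludes the proof. $\square$

**Proof of Theorem 4.2.** By (A1), (A2)(ii) and the implicit function theorem, $\bar q_n\to q$ in $C^2$ near the sphere. For a unit vector $u$, use the coordinates
$$y=\nabla\bar q_n(u)+\eta+Tu,\qquad\eta\in u^\perp.$$
Then (L1) and (L2) hold with the same constants for all $u$ in a neighborhood of $\mathcal A$. For $u\in\mathcal A$, (L3) holds with $H=H(u)$ and $f_0=f(x(u)+\cdot)$.

If $u$ is regular, every other halfspace with $x(u)$ on its boundary has $P$-probability larger than $\tau$. By compactness, (L4) holds. The theorem now follows from Lemmas A.1 and A.4(i). $\square$

**Proof of Theorem 4.1.** Let $\nu_n(u)$ be the number of facet normals within angle $\arctan\delta$ of $u$. By rotation invariance of the surface measure,
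$$F_n=(1+o(1))\,\frac{\delta^{1-m}}{|B_1|}\int_{\mathcal S^{m-1}}\nu_n(u)\,du,\tag{A.11}$$
with a deterministic $o(1)$.

*Inactive directions.* Outside an event of probability $O(N^{-M})$, we have $\sup_{\mathcal S^{m-1}}|\hat q-q|=o(1)$. Since $D$ has interior points, $h_{\hat D}\le h_D+o(1)$ uniformly. By (F1), there is then no facet normal near a given compact set of inactive directions. So $\mathrm E\nu_n(u)\to0$ uniformly on such sets.

*Active directions.* Near $\mathcal A$, Lemma A.3 shows that the $\nu_n(u)$ are uniformly integrable, uniformly in $u$.

Almost every $u\in\mathcal A$ is a density point of $\mathcal A$ at which $h_D$ is twice differentiable in Alexandrov's sense. At such a point, the Hessians of $h_D$ and $q$ agree, because $q-h_D$ is nonnegative and vanishes on $\mathcal A$. If $x(u)$ has a second active normal, then $h_D$ is linear on the segment joining the two normals, and $H(u)$ is singular.

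Thus almost every $u\in\mathcal A$ is either regular or has singular $H(u)$. In both cases, Lemma A.4 gives $\mathrm E\nu_n(u)\to\lambda(u)|B_1|$. By (A.11) and dominated convergence, $\delta^{m-1}\mathrm EF_n$ converges to $\int_{\mathcal A}\lambda<\infty$.

*Positivity.* The $C^1$ map $\nabla q$ sends $\mathcal A$ onto $\partial D$. By the area formula, $\int_{\mathcal A}\det H(u)\,du>0$. So the regular directions have positive measure, and $\lambda>0$ on them.

*Convergence in $L^1$.* Let $u\ne\pm\tilde u$ be regular. The wedges in the proof of Lemma A.1 that belong to $u$ and $\tilde u$ intersect in a set of probability $O(\delta^2)$. Hence the two local fields converge jointly to independent limits. By Lemma A.4(i), so do $\nu_n(u)$ and $\nu_n(\tilde u)$.

For each $M$, dominated convergence of the covariances then gives
$$\operatorname{Var}\int\min(\nu_n(u),M)\,du\to0.$$
Uniform integrability removes the truncation. $\square$

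**Proof of Theorem 4.3.** *Normalization.* Fix $u$, and let $y_u$ be the boundary point of $K$ with normal $u$. Use the coordinates
$$y=y_u+\varrho\,\Sigma_u^{1/2}\eta+\varrho^2Tu,\qquad\text{where }\ \frac n{|K|}\,\varrho^{m+1}(\det\Sigma_u)^{1/2}=k.$$
In these coordinates the sample has $k$ points per unit volume on average, and the slope $\theta$ corresponds to the direction $u+\varrho\Sigma_u^{-1/2}\theta$. Since $\varrho\to0$, the body converges to the paraboloid $\Pi:=\{T\le-|\eta|^2/2\}$. The convergence of the boundary is locally $C^2$, uniformly in $u$.

Let $\nu_n(u)$ now count the facets with slope $|\theta|\le k^{-1/3}$. As in (A.11),
$$F_n=(1+o(1))\,\frac{k^{(m-1)/3}}{|B_1|}\int\nu_n(u)\,\varrho^{1-m}(\det\Sigma_u)^{1/2}\,du.\tag{A.12}$$

*Reduction to a subsample.* The volume of the cap $\Pi\cap\{T+\theta'\eta>a\}$ is an increasing function of $|\theta|^2/2-a$. The horizontal cap of unit volume has a base of radius $a_m$; call its center $x_0$. Every other halfspace with $x_0$ on its boundary meets $\Pi$ in volume larger than one.

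By compactness, we can fix a horizontal cap $\Pi_0$ of $\Pi$ with two properties:

- the last statement remains true with $\Pi_0$ in place of $\Pi$;
- every cap with slope $|\theta|\le1$ and volume at most $3$ lies in $\Pi_0$, away from its base.

Let $K_0$ be the part of $K$ above the base of $\Pi_0$, and let $n'$ be the number of observations in $K_0$. Given $n'$, these observations are independent and uniform on $K_0$. Give them equal weights and the level $\tau_n=k/n'$. Move the origin to the centroid of the base of the horizontal cap of probability $\tau_n$.

Except with probability $O(e^{-ck})$, we have $n'/(k|\Pi_0|)\in[0.9,1.1]$. Then (L1) and (L2) hold uniformly in $u$, because the relevant hyperplanes cross the boundary transversally. Along any sequence with $n'/k\to|\Pi_0|$, (L3) and (L4) hold as well, with
$$H=I,\qquad f_0=|\Pi_0|^{-1}1_{B_{a_m}}.$$

On the event $\mathcal G$ for the subsample, the quantile functions of the sample and of the subsample agree for $|\theta|\le\rho_0$. In all other directions, that of the full sample is at least as large. The facets counted by $\nu_n(u)$ therefore belong to $\mathcal V_n$, with $R=(n'/k)^{1/3}$.

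Moreover, the two depth regions coincide on the neighborhood $U$ of Lemma A.4. With probability tending to one, the facets of either region with $|\theta|\le k^{-1/3}$ lie in $U$, by the bound on slopes. So the two counts agree with probability tending to one.

*The exceptional event.* A facet passes through $m$ observations and has between $k-m$ and $k-1$ observations strictly above it. Given those $m$ observations, the number above is binomial with mean asymptotic to $kV$, where $V$ is the normalized volume of the cap.

For $j\ge1$, the caps with $|\theta|\le1$ and $V\le2^j$ lie in a common cap of volume at most $C2^j$. Hence the expected number of facets counted by $\nu_n(u)$ with $V\notin[1/2,2]$ is at most
$$\sum_{j\ge1}(Ck2^j)^me^{-ck2^j}\to0.$$
The other facets are spanned by points of $K_0$, so there are at most $(n')^m$ of them. The exceptional event has probability $O(k^{-M})$ for every $M$. By the Cauchy–Schwarz inequality, it contributes $o(1)$ to $\mathrm E\nu_n(u)$, uniformly in $u$.

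*The constant.* We have $\int_{B_1}|\eta_1|\,d\eta=2\kappa_{m-2}/m$. So the limiting variogram is $\sigma^2|v|$, with
$$\sigma^2=|\Pi_0|\,\frac{2\kappa_{m-2}\,a_m^{2-m}}{m\,\kappa_{m-1}^2}.$$
The window has radius $R\to|\Pi_0|^{1/3}$. By Lemmas A.3 and A.4 and by (3.1), $\mathrm E\nu_n(u)$ is uniformly bounded and converges to
$$c_{m-1}(4\sigma^2)^{-(m-1)/3}|\Pi_0|^{(m-1)/3}|B_1|=A_m|B_1|.$$
Finally,
$$\varrho^{1-m}(\det\Sigma_u)^{1/2}=\Big(\frac n{k|K|}\Big)^{\frac{m-1}{m+1}}(\det\Sigma_u)^{\frac m{m+1}}.$$
The theorem follows from (A.12) by dominated convergence. $\square$
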